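\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\te}{\widetilde e}
\newcommand{\plog}{\prec_{\log}}
\title[Moment inequalities for compositions]{Sharp moment inequalities for compositions of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C10; Secondary 15A42, 26C10, 30C15}
\keywords{Schur--Szeg\H{o} composition, Schoenberg inequality, stable polynomials, log-majorization, Mahler measure}
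\begin{document}
\begin{abstract}
Holtz found sharp bounds for the reciprocal moments of the critical points of a polynomial. We extend them from differentiation to every coefficient multiplier, real or complex. For each exponent $p\ge1$ and each elementary symmetric function, the best constant is attained at $(1-z)^n$, and we find all equality cases for invertible multipliers. More generally, we show that a bilinear composition of polynomials satisfies inequalities of Araki--Lieb--Thirring type if and only if it satisfies Szeg\H{o}'s bound for the largest zero. The proof rests on a Weyl inequality for real stable polynomials. We also treat exponents $0<p<1$, allow charges of both signs, and strengthen Holtz's sublinear inequality for positive charges.
\end{abstract}
\maketitle

\section{Introduction}

Szeg\H{o}'s composition theorem controls the largest zero of a composition of two polynomials. Write $e_k$ for the $k$th elementary symmetric function of $n$ variables, and put $\te_k=e_k/\binom nk$. The Schur--Szeg\H{o} composition of $x,y\in\C^n$, also called their finite free multiplicative convolution \cite{MSS}, is the unordered list $x\boxtimes y$ with
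\[
 \te_k(x\boxtimes y)=\te_k(x)\,\te_k(y),\qquad 1\le k\le n.
\]
Szeg\H{o} \cite{Szego} proved that
\begin{equation}\label{eq:szego}
 \|x\boxtimes y\|_\infty\le\|x\|_\infty\|y\|_\infty,
\end{equation}
and de Bruijn and Springer \cite{dBS2} proved the corresponding bound for Mahler measures.

Sharp bounds for the moments of $x\boxtimes y$ have been found for lists $y$ that come from differentiation. If $y=(1,\ldots,1,0)$, then $x\boxtimes y$ consists of $0$ and the critical points of $\prod_j(t-x_j)$. De Bruijn and Springer \cite{dBS1} bounded the $p$th moment in this case for $p\ge1$. Pereira \cite{Pereira} and Malamud \cite{Malamud} obtained majorization relations and proved Schoenberg's quadratic inequality. Zhang \cite{Zhang} recently found the sharp constants for every $p>0$, with and without a centroid condition.

The list $y=(n+1,1,\ldots,1)$ leads to reciprocal moments. If $w_1,\ldots,w_n$ are the critical points of $z\prod_j(z-z_j)$, where $z_j\ne0$, then $(w_j^{-1})=(z_j^{-1})\boxtimes y$. Tang and Zhang \cite{TZ} conjectured that
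\begin{equation}\label{eq:TZ}
 \sum_j|w_j|^{-p}\le\frac{(n+1)^p+n-1}{n}\sum_j|z_j|^{-p},\qquad p\ge1.
\end{equation}
Holtz \cite[Theorem 3.1]{Holtz} proved this for every $e_k$ and for arbitrary positive charges, and found the optimal coefficients for $0<p<1$. Her endpoint $p=1$ also follows from Borcea's work \cite{Borcea}. We prove that, with no condition on $x,y\in\C^n$,
\begin{equation}\label{eq:intro}
 \te_k(|x\boxtimes y|^p)\le\te_k(|x|^p)\,\te_k(|y|^p),\qquad 1\le k\le n,\quad p\ge1.
\end{equation}
Both \eqref{eq:intro} and Holtz's weighted theorem are cases of Theorem~\ref{thm:main}, whose only hypothesis is the necessary condition \eqref{eq:szego}.

Holtz applies the inequalities of Weyl and Araki \cite{Araki} to a companion matrix. A general composition has no such matrix (Remark~\ref{rem:nomatrix}), so we work with polynomials throughout. Szeg\H{o}'s bound forces a certain polynomial in $2n$ variables to be stable. A M\"obius substitution in that polynomial, followed by Jensen's formula in two variables, removes the phases of $x$ and $y$. The three lines theorem then passes from $p=1$ to $p>1$.

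The division of the proof into these last two steps follows \cite{Holtz}. Interpolation is a known route to Araki's theorem \cite{SBT}, and it was applied to critical points in \cite{TZ}. The polynomials attached to our compositions are Ruelle's Grace-like polynomials \cite{Ruelle}, and Lemma~\ref{lem:structure} is close to his structure theory. Lemma~\ref{lem:sublinear} is a counterpart for powers of an entropy bound of Alishahi and Barzegar \cite[Theorem 4.10]{AB}, which is also proved through interlacing. Remark~\ref{rem:open} states what we leave undecided.

\section{Definitions and notation}

Let $n\ge2$, $[n]=\{1,\ldots,n\}$ and $\one=(1,\ldots,1)$. Moduli, powers and products of vectors are taken entrywise, and $x_I=\prod_{i\in I}x_i$. A vector is \emph{constant} if it is a multiple of $\one$. Rays and lines of collinearity pass through the origin.

For nonnegative lists, $a\plog b$ means that the product of the $k$ largest entries of $a$ is at most that of $b$ for every $k$, with equality for $k=n$. For positive lists,
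\begin{equation}\label{eq:schurconvex}
 a\plog b\quad\Longrightarrow\quad e_k(a^p)\le e_k(b^p)\qquad(p>0),
\end{equation}
and for $1\le k<n$ equality forces $a=b$ up to order. Indeed, $\log a$ is an average of permutations of $\log b$ \cite[Chapter II]{Bhatia}, and $\xi\mapsto e_k(e^{p\xi})$ is symmetric and convex. It is strictly convex for $1\le k<n$, because the indicator vectors of the $k$-element sets span $\R^n$.

A \emph{composition} $\star$ is given by complex numbers $S_{IJ}$, indexed by subsets $I,J\subseteq[n]$ of equal size, with $\sum_{|I|=|J|=k}S_{IJ}=\binom nk$ for $0\le k\le n$. The unordered list $x\star y$ is defined by
\[
 e_k(x\star y)=\sum_{|I|=|J|=k}S_{IJ}\,x_Iy_J .
\]
The normalization says that $\one\star\one=\one$. We call $\star$ \emph{contractive} if $\|x\star y\|_\infty\le\|x\|_\infty\|y\|_\infty$ for all $x,y\in\C^n$. Put
\[
 \Psi(x,y)=\prod_j\bigl(1-(x\star y)_j\bigr),\qquad
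 c_I=c_I(y)=\sum_JS_{IJ}\,y_J,\qquad q_{ij}=c_ic_j-c_{ij},
\]
where $c_i=c_{\{i\}}$ and $c_{ij}=c_{\{i,j\}}$. A positive vector $y$ is \emph{connected} if the pairs $\{i,j\}$ with $q_{ij}>0$ form a connected graph on $[n]$.

There are two basic contractive compositions. The first is $\boxtimes$, with $S_{IJ}=\binom nk^{-1}$. Here $c_I=\te_k(y)$, and $q_{ij}=\te_1(y)^2-\te_2(y)$, so every nonconstant positive $y$ is connected. The second comes from a unitary matrix $U$, with $S_{IJ}=|\det U[I,J]|^2$. By Cauchy--Binet,
\begin{equation}\label{eq:unitary}
 x\star y=\text{spectrum of }\diag(x)K,\qquad K=U\diag(y)U^*,\qquad c_I=\det K[I,I].
\end{equation}

A polynomial is \emph{multiaffine} if it has degree at most one in each variable. It is \emph{stable} if it has real coefficients and does not vanish when all variables lie in the open upper half-plane. Differentiation and real specialization send a stable polynomial to a stable one or to zero \cite{Wagner}. Finally, $\T$ is the unit circle, $dm$ is normalized arc length, and $M(f)=\exp\int_\T\log|f|\,dm$ is the Mahler measure.

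\section{Main results}

\subsection{Contractive compositions}

\begin{theorem}\label{thm:main}
For a composition $\star$, the following are equivalent.
\begin{enumerate}
\item $\star$ is contractive.
\item The $S_{IJ}$ are nonnegative, nonnegative vectors compose to nonnegative lists, and for all $x,y\in\C^n$ and $p\ge1$,
\begin{equation}\label{eq:chain}
 |x\star y|^p\plog\bigl(|x|\star|y|\bigr)^p\plog|x|^p\star|y|^p .
\end{equation}
\item The $S_{IJ}$ are nonnegative, and for all $x,y\in\C^n$, $1\le k\le n$ and $p\ge1$,
\begin{equation}\label{eq:super}
 e_k(|x\star y|^p)\le\sum_{|I|=k}c_I(|y|^p)\,|x_I|^p .
\end{equation}
\end{enumerate}
Under these conditions one also has, for $0<p<1$,
\begin{equation}\label{eq:sub}
 e_k(|x\star y|^p)\le\sum_{|I|=k}c_I(|y|)^p\,|x_I|^p .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:positive}
Let $\star$ be contractive and let $y$ be positive. No coefficient in \eqref{eq:sub} can be lowered. Suppose also that $y$ is connected, that $x$ has no zero entry, and that $k<n$. Then \eqref{eq:sub} is strict. Equality holds in \eqref{eq:super} for $p=1$ exactly when $x$ lies on a ray, and for $p>1$ exactly when $x$ is constant.
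\end{theorem}

In \eqref{eq:unitary}, take $K=I+uu^T$ with $u_j=\sqrt{r_j}$ and $r_j>0$. Then $q_{ij}=r_ir_j$, and the two theorems give \cite[Theorem 3.1]{Holtz} with its equality cases. For $\star=\boxtimes$, inequality \eqref{eq:super} is \eqref{eq:intro}.

\subsection{Arbitrary multipliers}

Let $T$ be the linear operator $z^l\mapsto\gamma_lz^l$, where $\gamma_0=1$ and $\gamma_1,\ldots,\gamma_n\in\C$. Write
\[
 f(z)=\prod_{j=1}^n(1-b_jz),\qquad Tf=\prod_{j=1}^n(1-\lambda_jz),\qquad
 T\bigl[(1-z)^n\bigr]=\prod_{j=1}^n(1-y_jz).
\]
Thus $b$ and $\lambda$ are the reciprocal zeros of $f$ and $Tf$, and $\lambda=b\boxtimes y$.

\begin{theorem}\label{thm:multiplier}
For $1\le k\le n$ and all $b\in\C^n$,
\begin{equation}\label{eq:multiplier}
 e_k(|\lambda|^p)\le A\,e_k(|b|^p),\qquad
 A=\begin{cases}\te_k(|y|^p),&p\ge1,\\ \te_k(|y|)^p,&0<p<1.\end{cases}
\end{equation}
For $p\ge1$ the constant is best possible for every $T$. For $p<1$ it is best possible whenever $y$ lies on a closed ray. If $p\ge1$, $k<n$, and $b,y$ have no zero entries, then equality holds exactly in the following cases:
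\begin{enumerate}
\item[(a)] $b$ or $y$ is constant;
\item[(b)] $|b|$ and $|y|$ are both constant;
\item[(c)] $p=1$, and each of $b,y$ lies on a ray.
\end{enumerate}
\end{theorem}

Holtz's equal-charge result \cite[Corollary 3.2]{Holtz} is the case $T=1+\rho z\,d/dz$ with $\rho>0$. For $p\ge1$ we obtain the best constant $1+\frac kn(|1+n\rho|^p-1)$ for every complex $\rho$.

\begin{example}[Higher derivatives]\label{ex:jacobi}
Let $1\le m\le n$ and $z_j\ne0$, and let $w_1,\ldots,w_n$ be the zeros of the $m$th derivative of $z^m\prod_j(z-z_j)$. Here $\gamma_l=\binom{l+m}m$. Euler's transformation gives
\[
 T\bigl[(1-z)^n\bigr]={}_2F_1(-n,m+1;1;z)=(1-z)^{n-m}\,{}_2F_1(-m,n+1;1;z).
\]
The last factor is a Jacobi polynomial, with zeros $t_1,\ldots,t_m\in(0,1)$. Hence, with a sharp constant,
\[
 \sum_j|w_j|^{-p}\le\frac{n-m+\sum_it_i^{-p}}{n}\sum_j|z_j|^{-p},\qquad p\ge1.
\]
The case $m=1$ is \eqref{eq:TZ}. For fixed $m$, the numbers $nt_i$ tend to the zeros of the Laguerre polynomial of degree $m$, so the constant has order $n^{p-1}$. Applying \cite[Corollary 3.2]{Holtz} to each factor of $T=\prod_{\ell=1}^m(1+\ell^{-1}z\,d/dz)$ gives order $n^{m(p-1)}$.
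\end{example}

\subsection{A Schoenberg inequality for compositions}

\begin{theorem}\label{thm:schoenberg}
Let $\star$ be contractive and let $y$ be positive. For all $x\in\C^n$,
\begin{equation}\label{eq:schoenberg}
 \sum_j|(x\star y)_j|^2\le\sum_ic_i^2|x_i|^2+2\sum_{i<j}q_{ij}\Rea(x_i\bar x_j).
\end{equation}
If $y$ is connected and $x$ has no zero entry, equality holds exactly when the $x_i$ are collinear.
\end{theorem}

For $K=I+uu^T$ this is the weighted reciprocal Schoenberg inequality of \cite{Holtz}.

\subsection{Equilibrium points}

Let $r_1,\ldots,r_n$ be nonzero real charges at nonzero points $z_1,\ldots,z_n$. Put $b_j=z_j^{-1}$ and $r_I=\sum_{j\in I}r_j$, and define $\lambda$ by either of the equivalent identities
\begin{equation}\label{eq:charges}
 \prod_j\frac{t-\lambda_j}{t-b_j}=1-\sum_j\frac{r_jb_j}{t-b_j},\qquad
 e_k(\lambda)=\sum_{|I|=k}(1+r_I)\,b_I .
\end{equation}
For distinct $z_j$, the nonzero $\lambda_j$ are the reciprocal zeros of $1/z+\sum_jr_j/(z-z_j)$.

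\begin{theorem}\label{thm:charges}
Let $1\le k\le n$.
\begin{enumerate}
\item Put $E=\diag(\sgn r_j)$, $u_j=|r_j|^{1/2}$, $L=E+uu^T$ and $|L|=(L^2)^{1/2}$. For $p\ge1$,
\[
 e_k(|\lambda|^p)\le\sum_{|I|=k}\det\bigl(|L|^p[I,I]\bigr)\,|b_I|^p ,
\]
with equality if $Eb$ is constant.
\item Let all $r_j$ be positive, let $0<p<1$, and order the points so that $|b_1|\ge\cdots\ge|b_n|$. Put $\widetilde r_j=(1+r_{[j]})^p-(1+r_{[j-1]})^p$, where $[0]=\varnothing$. Then
\begin{equation}\label{eq:ordered}
 e_k(|\lambda|^p)\le\sum_{|I|=k}\Bigl(1+\sum_{j\in I}\widetilde r_j\Bigr)|b_I|^p ,
\end{equation}
with equality if $b$ is constant.
\end{enumerate}
\end{theorem}

The sublinear bound in \cite[Theorem 3.1]{Holtz} has coefficients $(1+r_I)^p$ and is never attained for $k<n$. By strict concavity of $t^p$, the coefficient in \eqref{eq:ordered} is strictly smaller for every $I\ne[k]$, and equal for $I=[k]$. This is consistent with the optimality of her coefficients, which do not depend on the order of the moduli. For the critical points in \eqref{eq:TZ}, with $|z_1|\le\cdots\le|z_n|$, we get
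\[
 \sum_j|w_j|^{-p}\le\sum_j\bigl(1+(j+1)^p-j^p\bigr)|z_j|^{-p},\qquad 0<p<1 .
\]
These coefficients decrease towards $1$ as $j$ grows, whereas the earlier ones all equal $2^p$.

\section{Stability and the sharp inequalities}

\subsection{From discs to half-planes}

We use the following theorem \cite[Theorem 6.1]{COSW}: if a homogeneous polynomial does not vanish when all variables have positive real part, then its nonzero coefficients have a common argument.

\begin{lemma}\label{lem:structure}
Let $\star$ be contractive.
\begin{enumerate}
\item Each matrix $(S_{IJ})_{|I|=|J|=k}$ is doubly stochastic. In particular, $x\star\one=x$ and $\one\star y=y$.
\item The polynomial $\Psi$ is stable.
\item If $y$ is positive, then $P_y(x)=\sum_Ic_I(y)x_I$ is stable and has positive coefficients. The list $x\star y$ is real for real $x$, and positive for positive $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
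Put
\[
 H(x,y)=y_{[n]}\Psi(x,y^{-1})=\sum_{|I|=|J|}(-1)^{|I|}S_{IJ}\,x_Iy_{J^c}.
\]
This is homogeneous of degree $n$, and $H(s\one,t\one)=(t-s)^n$. By contractivity, $H(x,y)\ne0$ when $\max|x_i|<\min|y_j|$.

Let $H_d$, of degree $d$, be the lowest nonzero homogeneous part of $H(\one+\xi,\one+\eta)$. It is the limit of $\varepsilon^{-d}H(\one+\varepsilon\xi,\one+\varepsilon\eta)$ as $\varepsilon\downarrow0$. On a compact subset of the domain $\{\Rea\xi_i<0<\Rea\eta_j\text{ for all }i,j\}$, these functions have no zeros for small $\varepsilon$. By Hurwitz's theorem, $H_d$ has no zeros in that domain. Evaluation at $(-\one,\one)$ shows that $\varepsilon^{-d}(2\varepsilon)^n$ has a nonzero limit, so $d=n$. Since $H$ has degree $n$, it follows that $H(\one+\xi,\one+\eta)=H_n(\xi,\eta)=H(\xi,\eta)$.

By homogeneity, $H$ is invariant under every common complex translation of its variables. Consequently,
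\begin{equation}\label{eq:separation}
 H(x,y)\ne0\quad\text{whenever a line strictly separates the $x_i$ from the $y_j$.}
\end{equation}
The quoted theorem applies to $H(-x,y)$. As $S_{\varnothing\varnothing}=1$, it gives $S_{IJ}\ge0$. The identities
\[
 H(x,\one)=H(x-\one,0)=\prod_i(1-x_i),\qquad H(\one,y)=H(0,y-\one)=\prod_j(y_j-1)
\]
give the row and column sums. This proves (1), and shows that $c_I(y)>0$ for positive $y$.

The remaining claims follow from \eqref{eq:separation}, with a horizontal line, and the formulas
\[
 \Psi(x,y)=y_{[n]}H(x,y^{-1}),\qquad P_y(x)=\Psi(-x,y),\qquad
 \prod_j\bigl(t-(x\star y)_j\bigr)=y_{[n]}H(x,ty^{-1}).
\]
For positivity, note that a real list whose elementary symmetric functions are all positive is positive.
\end{proof}

\subsection{A Weyl inequality for stable polynomials}

The next lemma is the main step. For $P(v)=\det(I-\diag(v)K)$ with $K$ Hermitian, it is Weyl's inequality for the matrix $\diag(u)K$.

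\begin{lemma}\label{lem:weyl}
Let $P$ be a stable multiaffine polynomial in $N$ variables with $P(0)=1$, and let $u\in\T^N$. Then, as polynomials in $z$,
\begin{equation}\label{eq:weyl}
 M\bigl(P(zu)\bigr)\le M\bigl(P(z\one)\bigr).
\end{equation}
If equality holds, then for every $z\in\T$ the polynomial
\[
 G(z,\zeta)=\prod_{j=1}^N(1+\zeta zu_j)\;
 P\Bigl(\frac{zu_1+\zeta}{1+\zeta zu_1},\ldots,\frac{zu_N+\zeta}{1+\zeta zu_N}\Bigr)
\]
either has no zeros in $|\zeta|<1$ or vanishes for all $\zeta$.
\end{lemma}

\begin{proof}
We have $G(z,0)=P(zu)$ and $G(0,\zeta)=P(\zeta\one)$. For $|\zeta|=1$ and $|w|<1$,
\[
 \Ima\frac{w+\zeta}{1+\zeta w}=\frac{(1-|w|^2)\Ima\zeta}{|1+\zeta w|^2}.
\]
So if $\zeta\in\T\setminus\{\pm1\}$ and $|z|<1$, the arguments of $P$ all lie in the upper half-plane or all lie in the lower one. Since $P$ is real and stable, $G(z,\zeta)\ne0$. Jensen's formula, applied first in $\zeta$ and then in $z$, now gives
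\[
 \int_\T\log|G(z,0)|\,dm(z)\le\int_\T\int_\T\log|G(z,\zeta)|\,dm(\zeta)\,dm(z)
 =\int_\T\log|G(0,\zeta)|\,dm(\zeta).
\]
The order of integration may be changed because $\log|G|$ is bounded above. This is \eqref{eq:weyl}. If equality holds, then $G(z,\cdot)$ has no zeros in the open disc for almost every $z\in\T$. Hurwitz's theorem gives the stated alternative for every $z\in\T$.
\end{proof}

\subsection{Exponents \texorpdfstring{$p\ge1$}{at least one}}

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:main}]
Assume (1). By continuity we may suppose that $x,y$ have no zero entries. Put $\lambda=x\star y$ and $\widehat\lambda=|x|\star|y|$. Let $u\in\T^{2n}$ list the phases of $x$ and $y$, and let
\begin{equation}\label{eq:P}
 P(\xi,\eta)=\Psi(|x|\xi,|y|\eta),\qquad\text{so that}\quad
 P(zu)=\prod_j(1-z^2\lambda_j),\quad P(z\one)=\prod_j(1-z^2\widehat\lambda_j).
\end{equation}
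For $\rho>0$, Lemma~\ref{lem:weyl} applies to $P(\rho\,\cdot)$ and gives
\[
 \prod_j\max(1,\rho^2|\lambda_j|)\le\prod_j\max(1,\rho^2\widehat\lambda_j).
\]
Arrange both lists by decreasing modulus and take $\rho^2=1/\widehat\lambda_k$. This yields $|\lambda_1\cdots\lambda_k|\le\widehat\lambda_1\cdots\widehat\lambda_k$. Both full products equal $|x_{[n]}y_{[n]}|$. Thus $|\lambda|\plog\widehat\lambda$, which is the first relation in \eqref{eq:chain}.

For $s\in\C$, put
\[
 \lambda(s)=|x|^s\star|y|^s,\qquad \Lambda_k(s)=\max_{|J|=k}\log|\lambda(s)_J|,\qquad
 F_m(s)=\sum_{|J|=k}\lambda(s)_J^{\,m}.
\]
Each $F_m$ is entire, being a symmetric polynomial in $\lambda(s)$. The relation just proved shows that $\Lambda_k(s)\le\Lambda_k(\Rea s)$. Hence $|F_m(s)|\le\binom nk e^{m\Lambda_k(\Rea s)}$, and $F_m$ is bounded on vertical strips. For real $t=(1-\theta)t_0+\theta t_1$ with $0<\theta<1$, the three lines theorem gives
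\[
 |F_m(t)|\le\binom nk\exp\bigl(m(1-\theta)\Lambda_k(t_0)+m\theta\Lambda_k(t_1)\bigr).
\]
Since $\lambda(t)$ is positive, $F_m(t)\ge e^{m\Lambda_k(t)}$. Letting $m\to\infty$, we see that
\begin{equation}\label{eq:convex}
 \Lambda_k\text{ is convex on }\R,\qquad\text{with }\Lambda_k(0)=0 .
\end{equation}
Therefore $p\Lambda_k(1)\le\Lambda_k(p)$ for $p\ge1$, and equality holds for $k=n$. This is the second relation in \eqref{eq:chain}, so (2) holds.

Statement (3) follows from (2) by \eqref{eq:schurconvex} and continuity. Finally, assume (3) and let $\|x\|_\infty,\|y\|_\infty\le1$. The case $k=1$ gives $\|x\star y\|_\infty^p\le n$ for all $p\ge1$. Hence $\|x\star y\|_\infty\le1$, and (1) follows by homogeneity.
\end{proof}

\subsection{Exponents \texorpdfstring{$p<1$}{below one}}

Let $P=\sum_Ia_Iv_I$ be stable and multiaffine with positive coefficients. Differentiate in the variables of a set $A$ and set all others except $v_i,v_j$ equal to zero. A real polynomial $\alpha+\beta s+\gamma t+\delta st$ can be stable only if $\beta\gamma\ge\alpha\delta$. Therefore
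\begin{equation}\label{eq:submodular}
 a_{A\cup\{i\}}\,a_{A\cup\{j\}}\ge a_A\,a_{A\cup\{i,j\}}\qquad(i,j\notin A,\ i\ne j).
\end{equation}
In particular, $q_{ij}\ge0$ for positive $y$.

\begin{lemma}\label{lem:sublinear}
Let $P=\sum_{I\subseteq[n]}a_Iv_I$ be stable, with positive coefficients and $a_\varnothing=1$. Write $P(t\one)=\prod_j(1+t\kappa_j)$. For $0<p<1$,
\[
 e_k(\kappa^p)\le\sum_{|I|=k}a_I^p .
\]
The inequality is strict if $1\le k<n$ and $a_ia_j>a_{ij}$ for some $i\ne j$.
\end{lemma}

\begin{proof}
We use induction on $n$. The cases $k=0$ and $k=n$ are identities, so let $1\le k<n$. Write $P=P_0+v_nP_1$. Both $P_0$ and $P_1$ are stable. Put
\[
 f_0(t)=P_0(t\one)=\prod_{j<n}(1+t\alpha_j),\qquad f_1(t)=P_1(t\one),
\]
where $\alpha_j>0$. Since $f_0(t)+sf_1(t)$ is stable, $\Ima(f_1/f_0)\le0$ in the upper half-plane. Thus the poles of $f_1/f_0$ are simple and have positive residues, and
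\[
 \frac{f_1(t)}{f_0(t)}=\delta+\sum_{j<n}\frac{\beta_j}{1+t\alpha_j},\qquad
 \beta_j\ge0,\quad\delta>0,\quad\delta+\sum_j\beta_j=a_n .
\]
Define
\[
 A=\diag(\alpha_j),\qquad w_j=\sqrt{\alpha_j\beta_j},\qquad
 K=\begin{pmatrix}A&w\\ w^T&a_n\end{pmatrix},\qquad A'=A-a_n^{-1}ww^T .
\]
Then $K$ is positive definite, and Schur complements give
\[
 \det(I+tK)=f_0+tf_1,\qquad\det(I+tA)=f_0,\qquad\det(I+tA')=f_1/a_n .
\]
In particular, $K$ has eigenvalues $\kappa_j$.

Split the index sets of the exterior power $\bigwedge^kK$ according to whether they contain $n$. The two diagonal blocks are $\bigwedge^kA$ and $a_n\bigwedge^{k-1}A'$. Diagonalize these blocks and apply the concavity of $t^p$ to each diagonal entry. We obtain
\[
 e_k(\kappa^p)=\tr\bigl({\textstyle\bigwedge^k}K\bigr)^p\le
 \tr\bigl({\textstyle\bigwedge^k}A\bigr)^p+a_n^p\tr\bigl({\textstyle\bigwedge^{k-1}}A'\bigr)^p ,
\]
with strict inequality unless the off-diagonal block vanishes. The induction hypothesis for $P_0$ and $P_1/a_n$ bounds the right side by $\sum_{|I|=k}a_I^p$.

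For strictness, relabel so that $a_ia_n>a_{in}$ for some $i$. If $w=0$, then $f_1=a_nf_0$, and so $\sum_{i<n}(a_ia_n-a_{in})=0$. This contradicts \eqref{eq:submodular}. Hence some $w_j$ is nonzero. Choose $B\subseteq[n-1]\setminus\{j\}$ with $|B|=k-1$. The off-diagonal block has the nonzero entry $\det K[B\cup\{j\},B\cup\{n\}]=\pm\alpha_Bw_j$.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:main}]
Again let $x,y$ have no zero entries. By \eqref{eq:chain} and \eqref{eq:schurconvex}, $e_k(|x\star y|^p)\le e_k((|x|\star|y|)^p)$. Apply Lemma~\ref{lem:sublinear} to $P(v)=P_{|y|}(|x|v)$. Its coefficients are $c_I(|y|)|x_I|$, and $\kappa=|x|\star|y|$. This proves \eqref{eq:sub}.
\end{proof}

\begin{remark}[Comparison with companion matrices]\label{rem:nomatrix}
The method of \cite{Holtz} needs a positive matrix whose principal minors are the $c_I$. For $\boxtimes$ such a matrix need not exist. Take $y=(1,1,0,\ldots,0)$. The matrix would have rank two, a constant diagonal, and equal positive principal minors of order two. It would thus be the Gram matrix of $n$ equiangular lines in $\C^2$, which is impossible for $n\ge5$. By compactness, the same obstruction holds for all nearby positive $y$.
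\end{remark}

\section{The quadratic inequality and the equality cases}

\subsection{A positive second factor}

We use the theorem of Helton and Vinnikov \cite{HV} in the form given in \cite{LPR}. If a real ternary form $h(t,s_1,s_2)$ is monic in $t$ and has only real zeros in $t$ for all real $s_1,s_2$, then $h=\det(tI-s_1A-s_2B)$ for some real symmetric $A,B$. A similar use of this theorem for the additive convolution appears in \cite{HH}.

\begin{proof}[Proof of Theorem~\ref{thm:schoenberg}]
Put
\[
 Q(\xi)=\sum_j(\xi\star y)_j^2=\sum_ic_i^2\xi_i^2+2\sum_{i<j}q_{ij}\xi_i\xi_j,\qquad
 \xi(s)=s_1\Rea x+s_2\Ima x .
\]
By Lemma~\ref{lem:structure}(3), the quoted theorem applies to $\prod_j(t-(\xi(s)\star y)_j)$. So $\xi(s)\star y$ is the spectrum of $s_1A+s_2B$ for all $s\in\C^2$. Schur's inequality for $A+iB$ gives
\[
 \sum_j|(x\star y)_j|^2\le\tr A^2+\tr B^2=Q(\Rea x)+Q(\Ima x).
\]
This is \eqref{eq:schoenberg}. Equality holds for real $x$, hence for collinear $x$.

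Conversely, equality makes $A+iB$ normal, so $A$ and $B$ commute. The entries of $\xi(s)\star y$ are then linear forms in $s$, with product $c_{[n]}\prod_i\xi_i(s)$. By unique factorization they are $\kappa_i\xi_i(s)$, with constants $\kappa_i$ satisfying $\kappa_{[n]}=c_{[n]}$.

Group the indices into classes $N_1,\ldots,N_d$ according to the line containing $x_i$, and suppose that $d\ge2$. There is an $s$ at which exactly the forms $\xi_i$ with $i\in N_m$ vanish. Evaluating $e_{n-|N_m|}$ there gives $\kappa_{N_m^c}=c_{N_m^c}$. By \eqref{eq:submodular}, the ratio $c_{C\cup C'}/c_C$, for disjoint $C,C'$, does not increase when $C$ is enlarged. Hence
\[
 c_{N_1^c}=\prod_{m\ge2}\kappa_{N_m}=\prod_{m\ge2}\frac{c_{[n]}}{c_{N_m^c}}
 \le\prod_{m\ge2}\frac{c_{N_1\cup\cdots\cup N_m}}{c_{N_1\cup\cdots\cup N_{m-1}}}=\frac{c_{[n]}}{c_{N_1}} .
\]
Since $y$ is connected, $q_{ij}>0$ for some $i\in N_1$ and $j\notin N_1$. The same monotonicity gives $c_{[n]}/(c_{N_1}c_{N_1^c})\le c_{ij}/(c_ic_j)<1$, a contradiction.
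\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $x$ be the indicator vector of a $k$-element set $I$. Then $x\star y$ has at most $k$ nonzero entries, so $e_k(|x\star y|^p)=|e_k(x\star y)|^p=c_I^p$. Thus each coefficient in \eqref{eq:sub} is optimal. Strictness follows from Lemma~\ref{lem:sublinear}. The stated configurations give equality in \eqref{eq:super}, by Lemma~\ref{lem:structure}.

Suppose that equality holds in \eqref{eq:super}. By the equality case of \eqref{eq:schurconvex}, the three lists in \eqref{eq:chain} coincide. In particular, $\sum_j|(x\star y)_j|^2=Q(|x|)$. Now \eqref{eq:schoenberg} gives
\[
 \sum_{i<j}q_{ij}\bigl(|x_ix_j|-\Rea(x_i\bar x_j)\bigr)\le0 .
\]
Since $y$ is connected, $x$ lies on a ray.

If $p>1$, we also have $\Lambda_l(p)=p\Lambda_l(1)$ for every $l$. By \eqref{eq:convex}, each $\Lambda_l$ is linear on $[0,p]$. Therefore
\[
 \sum_{i,j}S_{\{i\}\{j\}}|x_i|^ty_j^t=\sum_j(|x|\star y)_j^t
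\]
for $0\le t\le p$, and so for all $t$ by analyticity. At $t=2$ this says that the quadratic form
\[
 D(\xi)=\sum_{i,j}S_{\{i\}\{j\}}\xi_i^2y_j^2-Q(\xi)
\]
vanishes at $|x|$. By \eqref{eq:super}, $D$ is nonnegative on $\R^n$. It vanishes at $\one$, so its matrix has zero row sums. The off-diagonal entries are $-q_{ij}$, and thus $D(\xi)=\sum_{i<j}q_{ij}(\xi_i-\xi_j)^2$. Hence $|x|$ is constant.
\end{proof}

\subsection{A zero that depends on every variable}

For the rest of this section, $\star=\boxtimes$. Comparison of coefficients gives
\begin{equation}\label{eq:permanent}
 \prod_j\bigl(t-(x\boxtimes y)_j\bigr)=\frac1{n!}\sum_{\pi}\prod_i(t-x_iy_{\pi(i)}),
\end{equation}
where $\pi$ runs over all permutations. The next lemma is a variant of the multiplicity results of Kostov and Shapiro \cite{KS}; see also \cite{HH} for the additive convolution.

\begin{lemma}\label{lem:regular}
Let $x,y$ be positive and nonconstant. There is an entry $\gamma$ of $x\boxtimes y$ such that all $2n$ first partial derivatives of $\Psi$ are nonzero at $(x/\gamma,y)$.
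\end{lemma}

\begin{proof}
Call a pair of values $(\alpha,\beta)$ \emph{heavy} if their multiplicities $m$ in $x$ and $m'$ in $y$ satisfy $m+m'>n$. In that case, every permutation in \eqref{eq:permanent} matches $\alpha$ with $\beta$ at least $m+m'-n$ times. Those that do so exactly this often all contribute
\[
 (t-\alpha\beta)^{m+m'-n}\prod_{x_i\ne\alpha}(t-x_i\beta)\prod_{y_j\ne\beta}(t-\alpha y_j).
\]
Hence $\alpha\beta$ occurs exactly $m+m'-n$ times in $x\boxtimes y$.

Any two heavy pairs share a coordinate, so all of them share the same one, say $\alpha$. Since $m<n$, the product $\alpha\beta$ of a heavy pair occurs fewer than $m'$ times. Summing over $\beta$, we find an entry $\gamma$ of $x\boxtimes y$ that is not the product of a heavy pair. Rescale $x$ so that $\gamma=1$; then $\Psi(x,y)=0$.

By symmetry it suffices to rule out $\partial_{y_1}\Psi(x,y)=0$. For $A\subseteq[n]$, let $f_A(t)$ be obtained from $\Psi(x,y)$ by replacing $y_j$ with $t$ for each $j\notin A$. Since $\Psi$ is symmetric and multiaffine in $y$,
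\begin{equation}\label{eq:polar}
 f_\varnothing(t)=\prod_i(1-tx_i),\qquad
 f_{A\cup\{j\}}=f_A+\frac{y_j-t}{n-|A|}\,f_A'\quad(j\notin A).
\end{equation}
If the derivative vanishes, then $f_{\{2,\ldots,n\}}\equiv0$. Choose a minimal $B\subseteq\{2,\ldots,n\}$ with $f_B\equiv0$; it is nonempty. Let $\beta$ be a value taken by $y$ on $B$, exactly $\nu$ times, and let $B'=\{j\in B:y_j\ne\beta\}$. A step in \eqref{eq:polar} with $y_j=\beta$ multiplies $(t-\beta)^l$ by $1-l/(n-|A|)$. The $\nu$ steps from $B'$ to $B$ therefore annihilate only powers $l>n-|B|$. So $f_{B'}$ vanishes at $\beta$ to order at least $n-|B|+1\ge2$.

With $d=n-|A|$, the recurrence can be written as
\[
 \frac{d}{ds}\bigl(s^df_A(y_j+1/s)\bigr)=d\,s^{d-1}f_{A\cup\{j\}}(y_j+1/s).
\]
The polynomials $f_A$ with $A\subseteq B'$ are nonzero by minimality, and real-rooted by Rolle's theorem. A multiple zero of the derivative of a real-rooted polynomial is a zero of the polynomial, of order one higher. Removing the elements of $B'$ one at a time, we find that $f_\varnothing$ vanishes at $\beta$ to order at least $n-|B|+1+|B'|=n+1-\nu$. Then $(1/\beta,\beta)$ is heavy and has product $1$, a contradiction.
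\end{proof}

\subsection{Two complex factors}

\begin{lemma}\label{lem:rigid}
Let $x,y$ have no zero entries, and suppose that $|x\boxtimes y|=|x|\boxtimes|y|$.
\begin{enumerate}
\item If $|x|$ is constant and $|y|$ is not, then $x$ is constant.
\item If neither $|x|$ nor $|y|$ is constant, then each of $x,y$ lies on a ray.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $|x|=\one$. Fix $\rho>0$ with $\rho|y_j|\ne1$ for all $j$, and put
\[
 V(\eta)=\sum_j\log^+\bigl(\rho|(x\boxtimes\eta)_j|\bigr)-\sum_j\log^+(\rho|\eta_j|).
\]
By \eqref{eq:chain}, $V\le0$, while $V(y)=0$. The first sum equals $\int_\T\log|\Psi(\rho zx,\eta)|\,dm(z)$, so it is plurisubharmonic. The second is pluriharmonic on the connected open set where each $\rho|\eta_j|-1$ has the sign of $\rho|y_j|-1$. By the maximum principle, $V$ vanishes on this set, and in particular at $|y|$. Varying $\rho$, we conclude that $x\boxtimes|y|$ has moduli $|y|$. This is an equality case of \eqref{eq:super} with a connected second factor. By Theorem~\ref{thm:positive}, $x$ lies on a ray and is therefore constant.

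(2) Rotate $y$ so that it has no phase in common with $x$, and define $u$ and $P$ as in \eqref{eq:P}. It suffices to show that the number $d$ of distinct entries of $u$ is at most two.

Take $\gamma$ from Lemma~\ref{lem:regular} for $|x|,|y|$, and put $\rho_0=\gamma^{-1/2}$. Since $\Psi(s\xi,\eta/s)=\Psi(\xi,\eta)$, we have $P(\rho_0\one)=0$ and $\mu_j=\partial_jP(\rho_0\one)\ne0$ for all $j$. The linear part of $P$ at this point is stable by Hurwitz's theorem, so the $\mu_j$ have one sign. Thus $\rho_0$ is a simple zero of $P(z\one)$. By \eqref{eq:P} and the hypothesis, $P(\rho_0zu)$ has exactly two zeros $z\in\T$.

Put $\tau_j(z)=(1-zu_j)/(1+zu_j)$. If $zu_j=e^{i\theta}$, this is $-i\tan(\theta/2)$. Hence $\sum_j\mu_j\tau_j(z)$ has $d$ poles on $\T$ and a zero on each of the $d$ arcs between them. Fix such a zero $z$. We show that $P(\rho_0zu)=0$, which gives $d\le2$. Define
\[
 R(\rho,s)=P\Bigl(\rho\frac{1-s\tau_1}{1+s\tau_1},\ldots,\rho\frac{1-s\tau_{2n}}{1+s\tau_{2n}}\Bigr).
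\]
For $s=(1-\zeta)/(1+\zeta)$, the $j$th fraction is $(zu_j+\zeta)/(1+\zeta zu_j)$. By hypothesis, $P(\rho\,\cdot)$ gives equality in Lemma~\ref{lem:weyl} for every $\rho>0$. So $R(\rho,\cdot)$ either has no zeros in $\Rea s>0$ or vanishes identically.

At $(\rho_0,0)$ we have $R=0$, $\partial_\rho R=\sum_j\mu_j\ne0$ and $\partial_sR=-2\rho_0\sum_j\mu_j\tau_j=0$. Near this point, the zero set of $R$ is a holomorphic graph $\rho=\varphi(s)=\rho_0+O(s^2)$. If $\varphi$ were nonconstant, $\Ima\varphi$ would change sign on every small semicircle $|s|=\varepsilon$, $\Rea s>0$. We would obtain $s$ with $\Rea s>0$ and a real $\rho\ne\rho_0$ near $\rho_0$ such that $R(\rho,s)=0$. But $R(\rho,0)=P(\rho\one)\ne0$, contradicting the alternative above. Hence $\varphi$ is constant and $R(\rho_0,\cdot)\equiv0$. Taking $s=1$ gives $P(\rho_0zu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiplier}]
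By \eqref{eq:szego}, Theorem~\ref{thm:main} applies to $\boxtimes$ and gives \eqref{eq:multiplier}. For $p\ge1$, the constant is attained at $b=\one$. For $p<1$, the indicator vector of a $k$-element set gives the ratio $|\te_k(y)|^p$. This equals $A$ when $y$ lies on a closed ray.

In each of the cases (a)--(c), the three lists in \eqref{eq:chain} coincide; in case (b) this is because the last one is constant. Conversely, equality forces them to coincide. If $|b|$ and $|y|$ are both constant, we are in case (b). If exactly one is constant, Lemma~\ref{lem:rigid}(1) and the symmetry of $\boxtimes$ give (a). If neither is, Theorem~\ref{thm:positive} applied to $|b|,|y|$ gives $p=1$, and Lemma~\ref{lem:rigid}(2) gives (c).
\end{proof}

\section{Signed charges and ordered bounds}

We need one integral representation.

\begin{lemma}\label{lem:integral}
Let $0<p<1$ and $h(v)=(1-v^p)/(1-v)$, with $h(1)=p$. For $v>0$,
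\[
 \log h(v)=-\int_0^\infty\log\Bigl(1+\frac vt\Bigr)\omega(t)\,dt,\qquad
 \omega(t)=\frac{p\sin\pi p}{\pi}\,\frac{t^{p-1}}{|t^pe^{i\pi p}-1|^2}>0 .
\]
\end{lemma}

\begin{proof}
The function $h'/h=pv^{p-1}/(v^p-1)-1/(v-1)$ is holomorphic off $(-\infty,0]$. It is $O(|v|^{p-1})$ at the origin and $O(|v|^{-1})$ at infinity. Its imaginary part at $-t+i0$ is $\pi\omega(t)$. Cauchy's formula on a keyhole contour gives $h'(v)/h(v)=-\int_0^\infty\omega(t)(t+v)^{-1}dt$. Integrate from $0$, where $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charges}]
Write $L=U\diag(y)U^T$ with $U$ orthogonal. The principal minors of $L$ are $(1+r_I)\prod_{j\in I}\sgn r_j$. By \eqref{eq:charges}, $\lambda=(Eb)\star y$ for the composition \eqref{eq:unitary}. Since $c_I(|y|^p)=\det(|L|^p[I,I])$, part (1) is \eqref{eq:super}. Equality for constant $Eb$ follows from $\one\star y=y$.

For part (2), \eqref{eq:chain} and \eqref{eq:schurconvex} allow us to replace $b$ by $|b|$. By continuity we may assume that $b_1>\cdots>b_n>0$. Then $\lambda$ is positive. Define new charges $s_j$ by the partial fraction expansion
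\[
 \prod_l\frac{t-\lambda_l^p}{t-b_l^p}=1-\sum_j\frac{s_jb_j^p}{t-b_j^p}.
\]
As in \eqref{eq:charges}, this means that
\begin{equation}\label{eq:exact}
 e_k(\lambda^p)=e_k(b^p)+\sum_js_jd_j,\qquad d_j=\sum_{|I|=k,\ I\ni j}b_I^p .
\end{equation}
The case $k=n$ gives $1+\sum_js_j=(1+r_{[n]})^p$.

Divide the residue at $b_j^p$ by the residue at $b_j$ in \eqref{eq:charges}, and use Lemma~\ref{lem:integral}. The result is
\[
 s_j=p\,r_j\prod_l\frac{h(\lambda_l/b_j)}{h(b_l/b_j)}
 =p\,r_j\exp\Bigl(-\int_0^\infty\log g(b_jt)\,\omega(t)\,dt\Bigr),
\]
where
\[
 g(t)=\prod_l\frac{t+\lambda_l}{t+b_l}=1+\sum_l\frac{r_lb_l}{t+b_l}.
\]
Deleting the charges $r_{m+1},\ldots,r_n$ decreases $g$, and so increases $s_1,\ldots,s_m$. For the truncated system, these numbers have sum $(1+r_{[m]})^p-1$. Therefore
\[
 s_1+\cdots+s_m\le\widetilde r_1+\cdots+\widetilde r_m\qquad(1\le m\le n).
\]
Since $d_1\ge\cdots\ge d_n>0$, summation by parts gives $\sum_js_jd_j\le\sum_j\widetilde r_jd_j$. Together with \eqref{eq:exact}, this is \eqref{eq:ordered}.

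If $b=\one$, then $\lambda=(1+r_{[n]},1,\ldots,1)$, and both sides of \eqref{eq:ordered} equal $\binom nk+\binom{n-1}{k-1}\bigl((1+r_{[n]})^p-1\bigr)$.
\end{proof}

\begin{remark}[What is not determined]\label{rem:open}
For $0<p<1$, the constant in \eqref{eq:multiplier} is the best one that depends only on $|y|$. We have not determined the best constant for an individual multiplier whose list $y$ is not on a ray. Also, Theorem~\ref{thm:schoenberg} extends only the case $k=1$ of the phase-sensitive bounds in \cite[Theorem 3.3]{Holtz}.
\end{remark}

\end{document}
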